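# A short proof of Stienstra's ordinary limit theorem

Claude

*Autonomous unpublished manuscript*

**Abstract.** Stienstra proved that, for a family that is ordinary up to level $N$, the conjugate filtration on de Rham cohomology modulo $n\le N$ is horizontal, opposite to the Hodge filtration, and of Hodge–Tate type. We give a short proof from the classical Cartier isomorphism. The passage from $p$ to $p^r$ uses no Witt vectors, and the Hodge–Tate property uses no duality. The proof works one prime at a time and also gives converses.

## 1. Statement and background

Throughout, $A$ is étale over a polynomial ring $\mathbb Z[\frac12][x_1,\dots,x_e]$, and $X\to S=\operatorname{Spec}A$ is smooth and projective. Write $\Omega=\Omega^\bullet_{X/S}$ and $H^j(-)=H^j(X,-)$, in the Zariski topology. We assume that all $H^j(\Omega^i)$ and $H^m_{\rm dR}=\mathbb H^m(\Omega)$ are free $A$-modules. In particular,
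$$H^j(\Omega^i/n)=H^j(\Omega^i)/n,\qquad \mathbb H^m(\Omega/n)=H^m_{\rm dR}/n .$$

For $n\ge1$ put
$$Z_n=\{\omega\in\Omega: d\omega\in n\Omega\},\qquad Q_n^i=\Omega^i/Z_n^i\cong d(\Omega^i/n).$$
Call a sheaf *acyclic* if all its cohomology vanishes, including $H^0$. We say that $X/S$ is *ordinary at the prime $p$* if $H^j(Z_p^i)\to H^j(\Omega^i)$ is bijective for all $i,j$. Equivalently, every $Q_p^i$ is acyclic.

The *conjugate filtration* $U_i$ and the *Hodge filtration* $\mathrm{Fil}^i$ on $H^m_{\rm dR}/n$ are the images of $\mathbb H^m(\tau_{\le i}(\Omega/n))$ and $\mathbb H^m(\Omega^{\ge i}/n)$. Here $\tau_{\le i}$ is canonical truncation. (This $\mathrm{Fil}^i$ is also the reduction of the integral Hodge filtration. Indeed, the Hodge spectral sequence degenerates in characteristic zero and has torsion-free first page, so the groups $\mathbb H^*(\Omega^{\ge i})$ are torsion-free.)

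Let $W_n$ be the relative generalized de Rham–Witt complex of level $n$, recalled in §4. It has a truncation map and a Frobenius map $R,F_n:W_n^i\to\Omega^i$. Given $p$, write $\bar A=A/p$, let $\sigma$ be its Frobenius, and put $\sigma^*M=\bar A\otimes_{\sigma,\bar A}M$.

**Theorem A.**

**(a)** *Suppose that $X/S$ is ordinary at every prime dividing $n$. Then for all $m,i$,*
$$H^m_{\rm dR}/n=U_i\oplus \mathrm{Fil}^{i+1},\qquad U_i/U_{i-1}\cong U_i\cap\mathrm{Fil}^i\cong H^{m-i}(\Omega^i)/n,$$
*and the Gauss–Manin connection satisfies $\nabla U_i\subset\Omega^1_{A/\mathbb Z}\otimes_A U_i$.*

**(b)** *Suppose that $X/S$ is ordinary at $p$. For all $i,j$ there is a unique self-map $\bar F_p$ of $H^j(\Omega^i)/p$ such that*
$$\bar F_p(R\xi \bmod p)=F_p\xi \bmod p\qquad\text{for all }\xi\in H^j(W_p^i).\tag{1}$$
*It is $\sigma$-linear, and its linearization is an isomorphism*
$$\sigma^*\big(H^j(\Omega^i)/p\big)\xrightarrow{\ \sim\ } H^j(\Omega^i)/p .$$

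In Stienstra's terminology, *ordinary up to level $N$* means ordinary at all $p\le N$. *Hodge–Tate type up to level $N$* means that the conclusion of (b) holds for all $p\le N$. So Theorem A contains his main theorem [St, Conclusion 0.3], including [St, Theorem 6.7].

The same method gives a complement, which is not needed for Theorem A. Let $\Phi_n:H^{m-i}(W_n^i)\to H^m_{\rm dR}/n$ be induced by the map of complexes $F_n:W_n^i[-i]\to\Omega/n$.

**Theorem B.** *For $n\ge2$ the following are equivalent.*

*(i) $X/S$ is ordinary at every prime dividing $n$.*

*(ii) $H^j(Z_n^i)\to H^j(\Omega^i)$ is bijective for all $i,j$.*

*(iii) $F_nH^j(W_n^i)$ spans $H^j(\Omega^i)$ over $A$ for all $i,j$.*

*When they hold, $\Phi_nH^{m-i}(W_n^i)$ spans $U_i\cap\mathrm{Fil}^i$, and the following sequences are exact:*
$$0\to H^j(\Omega^i)\xrightarrow{V_n}H^j(W_n^i)\to H^j(W_{n-1}^i)\to0 .\tag{2}$$

### Previous work

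The only earlier proof of the main theorem that I know is Stienstra's. Ordinary varieties over a perfect field are treated by Illusie–Raynaud [IR] and Bloch–Kato [BK], and ordinary $F$-crystals by Deligne [De]. More recently, Chatzistamatiou [Ch] proved projectivity and duality theorems for big de Rham–Witt hypercohomology. Gregory–Langer [GL] obtained Hodge–Witt decompositions over Artinian local rings, under lifting and dimension hypotheses. None of these results is used here.

### What is new

The proof simplifies each of the three substantial steps of [St].

| Step | In [St] | Here |
|---|---|---|
| From $p$ to $p^r$ | Successive lifting of forms through de Rham–Witt complexes of growing level (Propositions 4.1, 4.3) | A check on the generators $x,dx$ of the de Rham complex (Lemma 1) |
| Existence of $\bar F_p$ | Structure theory at every level up to $p$, and ordinarity at all smaller primes (4.1–4.3, 6.1–6.3) | One use of Cartier at level $p$; the lower obstructions are prime-to-$p$ torsion |
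| Invertibility of $\bar F_p$ | A lifted logarithmic fundamental class, Verschiebung expansions, duality and a matrix identity (6.4, 6.7) | $\bar F_p$ is constructed as a composite of three isomorphisms |

As a result, the hypotheses on the fundamental class and the pairing in [St, Setting 0.1] are not needed, and (b) requires ordinarity only at $p$.

The implication (ii)⇒(i) settles the point left open in [St, Remark 1.3]: condition (ii) passes to divisors of $n$. Theorem B also shows that the three statements proved equivalent in [St, Theorem 5.3] are all true under the hypotheses of that theorem.

### Inputs and credit

Apart from standard properties of the objects in the statement, we use only the Cartier isomorphism (3).

Lemma 1 is a relative, sheaf-theoretic form of an observation recorded by Franjou [Fr] for polynomial rings over $\mathbb Z$. The underlying compatibility of the Cartier and Bockstein maps is well known; see [BLM]. The composite (7) is familiar from the characteristic $p$ theory [IR, BK]. I keep from [St] the exact sequences (4) and (5), the computation behind Lemma 4, and the use of $F_nV_n=n$ to kill connecting maps. All of these are proved below.

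## 2. From $p$ to $p^r$

Fix a prime $p$ and put $\bar\Omega=\Omega/p$. Since $\bar A$ is étale over a polynomial ring over $\mathbb F_p$, it is finite free over itself via $\sigma$. Hence $\sigma^*$ is exact on sheaves of $\bar A$-modules and commutes with $H^j$.

The **Cartier isomorphism** [Ka, Theorem 7.2] is an isomorphism of sheaves of graded $\bar A$-algebras
$$C^{-1}:\sigma^*\bar\Omega\xrightarrow{\ \sim\ }\mathcal H(\bar\Omega),\qquad 1\otimes x\mapsto x^p,\quad 1\otimes dx\mapsto x^{p-1}dx .\tag{3}$$
Here $\mathcal H$ denotes cohomology sheaves, and $x$ is any local function.

We recall the Bockstein spectral sequence of the torsion-free differential graded (dg) algebra $\Omega$. Let $\mathcal Z_r$ and $\mathcal B_{r+1}$ be the images in $\bar\Omega$ of $Z_{p^r}$ and $p^{-r}dZ_{p^r}$, and let $\mathcal B_0=0$. Then $E_r=\mathcal Z_r/\mathcal B_r$ is a dg $\bar A$-algebra, with differential $d_r$ induced by $p^{-r}d$, and
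$$\ker d_r=\mathcal Z_{r+1}/\mathcal B_r,\qquad \operatorname{im}d_r=\mathcal B_{r+1}/\mathcal B_r .$$
Thus $E_0=\bar\Omega$ and $E_{r+1}=\mathcal H(E_r)$.

These facts are formal. For $r\ge1$, if $\omega=p^{1-r}d\eta+p\theta$ lies in $Z_{p^r}$, then $\theta\in Z_{p^{r-1}}$ and $p^{-r}d\omega=p^{1-r}d\theta$. So $d_r$ is well defined. If $p^{-r}d\omega=p^{1-r}d\eta+p\theta$, then $\omega-p\eta\in Z_{p^{r+1}}$, which gives the kernel.

Every page is a Frobenius twist of the de Rham complex.

**Lemma 1.** *For $q=p^r$ there is an isomorphism of dg $\bar A$-algebras*
$$\gamma_r:(\sigma^{r*}\bar\Omega,\,1\otimes d)\xrightarrow{\ \sim\ }(E_r,d_r),\qquad 1\otimes x\mapsto x^q,\quad 1\otimes dx\mapsto x^{q-1}dx .$$

*Proof.* Put $\gamma_0=\mathrm{id}$ and $\gamma_{r+1}=\mathcal H(\gamma_r)\circ\sigma^{r*}(C^{-1})$. Inductively, $\gamma_{r+1}$ is an isomorphism of graded algebras. It sends $1\otimes x$ to $x^{pq}$, and $1\otimes dx$ to $x^{(p-1)q}x^{q-1}dx=x^{pq-1}dx$.

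Both differentials are $\bar A$-linear derivations, so it suffices to check compatibility on these generators. There it reads
$$\tfrac1{pq}\,d(x^{pq})=x^{pq-1}dx,\qquad d(x^{pq-1}dx)=0.\qquad\square$$

**Corollary 2.** *For $s\ge1$, the sheaf $Q^i_{p^s}$ has a finite filtration whose graded pieces are Frobenius twists $\sigma^{r*}Q_p^i$, with top quotient $Q^i_p$. Consequently, if $X/S$ is ordinary at all primes dividing $n$, then every $Q_n^i$ is acyclic.*

*Proof.* By Lemma 1,
$$\mathcal Z_r/\mathcal Z_{r+1}=E_r/\ker d_r\cong\sigma^{r*}Q_p .$$
So $\bar\Omega/\mathcal Z_s$ has such a filtration. Now use induction on $s$ and the sequence
$$0\to Q_{p^{s-1}}\xrightarrow{\ p\ }Q_{p^s}\to\bar\Omega/\mathcal Z_s\to0 ,\tag{4}$$
which is exact because $p\omega\in Z_{p^s}$ if and only if $\omega\in Z_{p^{s-1}}$.

Twists and extensions preserve acyclicity, and $Q_n=\bigoplus_{p^s\Vert n}Q_{p^s}$ by the Chinese remainder theorem. This gives the last assertion. $\square$

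## 3. Proof of Theorem A(a)

Put $K=\Omega/n$. By the definition of the two truncations, there is an exact sequence of complexes
$$0\to\tau_{\le i}K\oplus K^{\ge i+1}\to K\to Q_n^i[-i]\to0 .\tag{5}$$
Since $Q_n^i$ is acyclic,
$$\mathbb H^m(\tau_{\le i}K)\oplus\mathbb H^m(K^{\ge i+1})\xrightarrow{\ \sim\ }H^m_{\rm dR}/n\qquad\text{for all }m,i.$$
So the filtrations are opposite. In particular, $U_i\cap\mathrm{Fil}^i$ maps isomorphically to both $U_i/U_{i-1}$ and $\mathrm{Fil}^i/\mathrm{Fil}^{i+1}$.

The same isomorphism shows that every $\mathbb H^m(K^{\ge i})$ injects into $\mathbb H^m(K)$. The long exact sequence of $K^{\ge i+1}\subset K^{\ge i}$ therefore gives
$$\mathrm{Fil}^i/\mathrm{Fil}^{i+1}=H^{m-i}(\Omega^i)/n .$$

Let $J\subset\Omega^\bullet_{X/\mathbb Z}$ be the ideal generated by $dA$. By its construction [KO], $\nabla$ is the connecting map of
$$0\to\Omega^1_{A/\mathbb Z}\otimes_A K[-1]\to(\Omega^\bullet_{X/\mathbb Z}/J^2)/n\to K\to0 .$$
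It is thus induced by a morphism $K\to\Omega^1_{A/\mathbb Z}\otimes_AK$ in the derived category of abelian sheaves. Since $\tau_{\le i}$ is a functor on that category and $\Omega^1_{A/\mathbb Z}$ is finite free, $\nabla$ preserves $U_i$. $\square$

## 4. Proof of Theorem A(b)

### The formalism

We use only the following properties of the construction in [St91, §§2–3], with levels indexed as in [St, §3].

Each $W_n$ is a sheaf of graded-commutative dg algebras over the ring $\mathbb W_n(A)$ of big Witt vectors of length $n$. One has $W_n^0=\mathbb W_n(\mathcal O_X)$ and $W_1=\Omega$. Write $[x]$ for the Teichmüller lift of $x$. The truncation $W_n\to W_k$ is the quotient by the ideal generated by the $V_l[x]$ and $dV_l[x]$ with $k<l\le n$. We write $R$ for truncation to level $1$.

The usual operators on Witt vectors extend to graded ring maps $F_m:W_{mn}\to W_n$ and graded additive maps $V_m:W_n\to W_{mn}$. These are compatible with truncation and satisfy
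$$F_mF_l=F_{ml},\qquad F_mV_m=m,\qquad F_mdV_m=d,\qquad dF_m=mF_md,$$
$$V_m(\alpha F_m\beta)=(V_m\alpha)\beta,\qquad F_md[x]=[x]^{m-1}d[x].$$

Let $M_n\subset\Omega$ be the subsheaf spanned over $A$ by $F_nW_n$. It is a subalgebra, and the relations give
$$n\Omega+d\Omega\subset M_n\subset Z_n .$$

**Lemma 3.** *For $\omega\in W_p$, the class of $F_p\omega$ in $E_1=Z_p/(p\Omega+d\Omega)$ is $C^{-1}(1\otimes R\omega)$. In particular, $M_p=Z_p$.*

*Proof.* For $1<l<p$ we have $F_pV_l[x]=0$ in $\mathcal O_X$. Hence $F_pdV_l[x]=p^{-1}dF_pV_l[x]=0$. Also $F_pV_p[x]=px$ and $F_pdV_p[x]=dx$ vanish in $E_1$.

So the ring map $F_p:W_p\to E_1$ factors through $R$. The resulting map on $\Omega$ sends $x$ to $x^p$ and $dx$ to $x^{p-1}dx$, as (3) does. Since $C^{-1}$ is surjective, $M_p$ surjects onto $E_1$, and so $M_p=Z_p$. $\square$

**Lemma 4.** *For $n\ge2$, the kernel $I_n$ of $W_n\to W_{n-1}$ is $V_n\Omega+dV_n\Omega$. Put $L_n^i=I_n^i/V_n\Omega^i$. The kernel of the surjection $dV_n:\Omega^{i-1}\to L_n^i$ contains $M_n^{i-1}$ and is contained in $Z_n^{i-1}$.*

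*Proof.* The ideal $I_n$ is generated by the $V_nx$ and $dV_nx$. The first assertion follows from the identities
$$V_nx\cdot\omega=V_n(xF_n\omega),\qquad dV_nx\cdot\omega=d(V_nx\cdot\omega)-V_nx\cdot d\omega,$$
$$V_n(x\,dy_1\cdots dy_i)=V_nx\cdot dV_ny_1\cdots dV_ny_i .$$
For $a\in A$ and $\omega\in W_n$ we have
$$dV_n(aF_n\omega)=d(V_na\cdot\omega)=V_na\cdot d\omega=V_n(aF_nd\omega),$$
so the kernel contains $M_n$. If $dV_n\alpha=V_n\beta$, then applying $F_n$ gives $d\alpha=n\beta$, so $\alpha\in Z_n$. $\square$

Now assume that $X/S$ is ordinary at $p$.

### Uniqueness of $\bar F_p$

We first note:
$$\text{if } H^*(L_n^i)\otimes\mathbb Z_{(p)}=0,\text{ then (2) is exact after tensoring with }\mathbb Z_{(p)}.\tag{6}$$
Indeed, after this localization $V_n$ identifies $H^j(\Omega^i)$ with $H^j(I_n^i)$ for all $j$. This group injects into $H^j(W_n^i)$, because $F_nV_n=n$ and $H^j(\Omega^i)$ is torsion-free. So the connecting maps of $0\to I_n^i\to W_n^i\to W_{n-1}^i\to0$ vanish.

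For $2\le n<p$, Lemma 4 shows that $L_n^i$ is killed by $n$, so (6) applies. For $n=p$, Lemmas 3 and 4 give $L_p^i\cong Q_p^{i-1}$, which is acyclic, so (6) applies again. Therefore $R:H^j(W_p^i)\to H^j(\Omega^i)/p$ is surjective, and at most one map satisfies (1).

### Existence and invertibility

The surjection $\mathcal Z_1^i\to E_1^i$ has kernel $d\bar\Omega^{i-1}\cong Q_p^{i-1}$. The inclusion $\mathcal Z_1^i\to\bar\Omega^i$ has cokernel $Q_p^i$. Both sheaves are acyclic, so we have three $\bar A$-linear isomorphisms
$$\sigma^*H^j(\bar\Omega^i)\xrightarrow{\ C^{-1}\ }H^j(E_1^i)\xleftarrow{\ \sim\ }H^j(\mathcal Z_1^i)\xrightarrow{\ \sim\ }H^j(\bar\Omega^i).\tag{7}$$
Define $\bar F_p(h)$ to be the image of $1\otimes h$ under their composite. This map is $\sigma$-linear, and its linearization is an isomorphism by construction.

For $\xi\in H^j(W_p^i)$, the sheaf map $F_p:W_p^i\to\mathcal Z_1^i$ gives a class in $H^j(\mathcal Z_1^i)$. Its image to the left in (7) is $C^{-1}(1\otimes R\xi)$, by Lemma 3. Its image to the right is $F_p\xi\bmod p$. This proves (1) and completes the proof of Theorem A. $\square$

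## 5. Proof of Theorem B

**The equality $M_n=Z_n$ holds for every $n$.** The relations $F_{mk}V_m=mF_k$ and $F_{mk}dV_m=k^{-1}dF_k$ give
$$mM_k+k^{-1}dM_k\subset M_{mk}.\tag{8}$$
Let $q=p^r>1$ and $k=q/p$. By Lemma 1, the $\bar A$-algebra $E_r$ is generated by the classes of $F_q[x]$ and $F_qd[x]$. So a section of $Z_q$ is locally of the form
$$\mu+k^{-1}d\eta+p\theta,\qquad \mu\in M_q,\quad\eta\in Z_k .$$
Applying $d$ shows that $\theta\in Z_k$. Induction on $r$, starting from $M_1=Z_1=\Omega$, together with (8) gives $M_q=Z_q$.

For general $n$ and each prime power $q\Vert n$, we get $(n/q)Z_n\subset(n/q)M_q\subset M_n$. The integers $n/q$ have greatest common divisor $1$, so $Z_n=M_n$.

**Exactness of (2).** Lemma 4 now gives $L_n^i\cong Q_n^{i-1}$ for all $n\ge2$. Under (i) this sheaf is acyclic, and the proof of (6), without localization, shows that (2) is exact.

If $X/S$ is merely ordinary at $p$, Corollary 2 gives $H^*(Q_k^{i-1})\otimes\mathbb Z_{(p)}=0$ for every $k$. So (6) applies at every level, and
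$$R:H^j(W_k^i)\to H^j(\Omega^i)/p\quad\text{is surjective for every }k.\tag{9}$$

**(i)⇔(ii).** Condition (ii) says that all $Q_n^i$ are acyclic, so (i) implies it by Corollary 2.

Conversely, assume (ii) and let $q=p^s\Vert n$ with $s\ge1$. The direct summand $Q_q^i$ of $Q_n^i$ is acyclic. Suppose that $Q_p^i$ is not acyclic. As $X$ is noetherian of finite dimension, there is a largest $j$ with $H^j(Q_p^i)\ne0$. By Corollary 2, the kernel of $Q_q^i\to Q_p^i$ is an iterated extension of twists of $Q_p^i$, so its $H^{j+1}$ vanishes. Then $0=H^j(Q_q^i)$ surjects onto $H^j(Q_p^i)$, a contradiction.

**(i)⇒(iii).** Let $T$ be the quotient of $H^j(\Omega^i)$ by the $A$-span of $F_nH^j(W_n^i)$. It is killed by $n=F_nV_n$.

Let $q=p^r\Vert n$ with $r\ge1$, and let $\xi\in H^j(W_q^i)$. Since Frobenius commutes with truncation, iterating (1) gives
$$F_nV_{n/q}\,\xi=(n/q)F_q\xi\equiv(n/q)\,\bar F_p^{\,r}(R\xi)\pmod p .$$
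By (9) and Theorem A(b), these elements span $H^j(\Omega^i)/p$. Thus $T=pT$ for every $p\mid n$, and so $T=nT=0$.

**(iii)⇒(i).** Let $p\mid n$. Since $F_n$ takes values in $Z_n\subset Z_p$, the map $H^j(\mathcal Z_1^i)\to H^j(\bar\Omega^i)$ is surjective for all $i,j$.

We show that $Q_p^i$ is acyclic by induction on $i$, starting from $Q_p^{-1}=0$. If $Q_p^{i-1}$ is acyclic, the first two arrows of (7) are isomorphisms. The third is then a surjection between finite free $\bar A$-modules of equal rank, so it is bijective for every $j$. Hence $Q_p^i$ is acyclic.

**The image of $\Phi_n$.** The map $F_n:W_n^i[-i]\to\Omega/n$ lands in both $\tau_{\le i}(\Omega/n)$ and $\Omega^{\ge i}/n$. So $\Phi_n$ takes values in $U_i\cap\mathrm{Fil}^i$. Under the isomorphism $U_i\cap\mathrm{Fil}^i\cong H^{m-i}(\Omega^i)/n$ of §3, it becomes $F_n\bmod n$, whose image spans by (iii). $\square$
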